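\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
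\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[Robustly faithful free groups in $\SL_3(\R)$]{Robustly faithful free group representations into $\SL_3(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a representation of a non-abelian free group into $\SL_3(\R)$ is Anosov if it can be joined, through robustly faithful representations, to one which is not Zariski dense. This is an analogue of Sullivan's stability theorem for the Barbot and Hitchin components. We also prove that every robustly faithful representation has only real eigenvalues, which answers a question of Carvajales, Lessa and Potrie.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main problem}

Throughout, $\Gamma$ is a free group of finite rank $k\ge 2$, so that $\Hom(\Gamma,\SL_3(\R))$ is the manifold $\SL_3(\R)^k$. A property holds \emph{robustly} at $\rho$ if it holds on a neighborhood of $\rho$.

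Write $s_1\ge s_2\ge s_3$ for singular values and $|\gamma|$ for word length. A representation $\rho$ is \emph{quasi-isometric} if $\log s_1(\rho(\gamma))$ grows at least linearly in $|\gamma|$. It is \emph{Anosov} if there are $c,d>0$ such that
\begin{equation}\label{eq:anosov}
\log s_1(\rho(\gamma))-\log s_2(\rho(\gamma))\ge c|\gamma|-d\quad\text{for all }\gamma\in\Gamma.
\end{equation}
By \cite{KLP,BPS}, this agrees with the original definition of Labourie \cite{Lab} and Guichard-Wienhard \cite{GW}. Anosov representations form an open set, so that
\[\text{Anosov}\ \Longrightarrow\ \text{robustly quasi-isometric}\ \Longrightarrow\ \text{robustly faithful}.\]
For representations into $\SL_2(\C)$, Sullivan \cite{Sul} proved that the last property implies the first. Whether such a converse survives in higher rank was asked by Bochi-Potrie-Sambarino \cite[\S 4.4]{BPS}, Potrie \cite{Pot} and Kassel \cite{Kas}. Carvajales-Lessa-Potrie \cite{CLP} singled out the case of free groups. We study it in dimension three, under the weakest of the robustness assumptions.

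\begin{problem}\label{prob}
Is every robustly faithful representation $\rho:\Gamma\to\SL_3(\R)$ Anosov?
\end{problem}

Both the group and the field matter. Tsouvalas found robustly quasi-isometric representations which are not Anosov for some hyperbolic groups in high dimensions \cite{Tso24}. In dimension three he found them for virtually free groups, and for free groups over non-archimedean fields \cite{Tso26}.

The one positive result in $\SL_3(\R)$ that we know of is \cite[Theorem 1.4]{CLP}. It says that a robustly quasi-isometric representation preserving an oriented plane is Anosov. Such representations form a set of positive codimension, and the proof uses the invariant plane in an essential way.

\subsection{Barbot and Hitchin components}

Let $\cR$ be the open set of robustly faithful representations of $\Gamma$ into $\SL_3(\R)$. Our main result solves Problem \ref{prob} on entire components of $\cR$.

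\begin{theorem}\label{t.main}
Let $\cU$ be a connected component of $\cR$ containing a representation which is not Zariski dense. Then every representation in $\cU$ is Anosov.
\end{theorem}

Call a connected component of the set of Anosov representations a \emph{Barbot component} if it contains a reducible representation (cf.\ \cite{Bar}). Call it a \emph{Hitchin component} if it contains a representation into $\SO(2,1)$. Theorem \ref{t.main} says that these are components of $\cR$. In other words:

\begin{cor}\label{c.boundary}
Every point in the boundary of a Barbot or Hitchin component is a limit of non-faithful representations.
\end{cor}

The Barbot components are the difficult case, and they are attached to non-orientable surfaces as well as orientable ones. For some groups with torsion, whose deformation spaces have dimension at most three, the boundary of the Barbot component was determined explicitly by Lee-Lee-Stecker \cite{LLS} and Schwartz \cite{Sch}. Our proof uses no description of the boundary.

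\subsection{Signs of eigenvalues}

The first step towards Theorem \ref{t.main} applies to all of $\cR$.

\begin{theorem}\label{t.real}
If $\rho:\Gamma\to\SL_3(\R)$ is robustly faithful, then all eigenvalues of all elements of $\rho(\Gamma)$ are real.
\end{theorem}

In \cite[\S 4.3]{CLP}, the authors construct a Zariski dense quasi-isometric representation $\rho_2$ of the free group of rank two, and leave open whether it is robustly quasi-isometric. One of its generators has non-real eigenvalues. So the answer is no: $\rho_2$ is not even robustly faithful.

For a linear representation $\sigma$ of $\Gamma$, put
\[\cP(\sigma):=\{\gamma\in\Gamma:\text{ all eigenvalues of }\sigma(\gamma)\text{ are real and positive}\}.\]
Real eigenvalues cannot change sign along a path of invertible matrices. Hence, by Theorem \ref{t.real}, the set $\cP(\rho)$ is constant on each component of $\cR$. We say that $\rho$ is of \emph{Barbot type} if $\cP(\rho)=\cP(j)$ for some convex co-compact representation $j:\Gamma\to\SL_2^{\pm}(\R)$. The core of the paper is the following.

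\begin{theorem}\label{t.barbot}
A robustly faithful representation of Barbot type is Anosov.
\end{theorem}

We do not solve Problem \ref{prob} completely. For a component of $\cR$ consisting only of Zariski dense representations, and not of Barbot type, we prove Theorem \ref{t.real} and no more.

\subsection{Ideas of the proof}

The inequality \eqref{eq:anosov} may fail along a non-periodic geodesic of $\Gamma$, and then there is no single word to perturb. We therefore argue in the opposite direction. The signs of eigenvalues provide every representation near $\rho$ with a system of weakly invariant cones. We construct a deformation that turns each of these representations into an Anosov one. By the implicit function theorem, $\rho$ is itself the result of this deformation.

The deformation is modelled on the strip deformations of hyperbolic surfaces, due to Thurston \cite{Thu} and developed by Danciger-Gu\'eritaud-Kassel \cite{DGK}. The relation between signs of eigenvalues and invariant cones goes back to Benoist \cite{Ben}. For the role of cones in uniform hyperbolicity, see \cite{ABY,BG}. In Theorem \ref{t.real}, the use of an irrational rotation to sweep out a projective line is inspired by Dey-Hurtado \cite{DH}. The final step of that proof, which produces a relation, is a variant of \cite[Proposition 3.4]{CLP}.

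\subsection{Organization of the paper}

Section \ref{s.gen} collects general facts, and Section \ref{s.real} proves Theorem \ref{t.real}. In Section \ref{s.signs} we draw consequences from the signs of eigenvalues and treat reducible representations. Section \ref{s.length} constructs the deformation. Theorems \ref{t.barbot} and \ref{t.main} are proved in Section \ref{s.proofs}.

\section{Generalities}\label{s.gen}

For a vector $v$ and a linear form $\varphi$, we write $v\otimes\varphi$ for the map $x\mapsto\varphi(x)v$. A matrix is \emph{loxodromic} if its eigenvalues have distinct moduli.

\subsection{Irreducible representations}

Irreducible representations form an open set. This set is dense, because the polynomial $\det(AB-BA)$ vanishes whenever $A$ and $B$ have a common invariant line or plane.

\begin{lemma}\label{l.irr}
Let $\rho:\Gamma\to\SL_3(\R)$ be faithful and irreducible.
\begin{enumerate}
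\item Every finite index subgroup of $\Gamma$ acts irreducibly on $\R^3$, and commutes only with scalar matrices.
\item Consider finitely many functions of the form $\gamma\mapsto\psi(\rho(\gamma)x)$ or $\gamma\mapsto\psi(\rho(\gamma)^{-1}x)$, with $\psi\neq0$ and $x\ne0$. Then there is $\gamma\in\Gamma$ at which none of them vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the Zariski identity component of the Zariski closure of $\rho(\Gamma)$. As $H$ is normal, $\R^3$ is a sum of irreducible $H$-modules of equal dimension. If these were lines, $\Gamma$ would be virtually abelian. So $H$ is irreducible. Its commutant is a real division algebra acting on a space of odd dimension, and is therefore $\R$. The Zariski closure of any finite index subgroup contains $H$, which gives (1). Each function in (2) is non-zero on the irreducible variety $H$, and hence so is their product.
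\end{proof}

\subsection{Boundary elements}

Suppose that $\Gamma=\pi_1(\Sigma)$ for a compact surface $\Sigma$, possibly non-orientable. We let $\Gamma^+$ be the subgroup of orientation preserving loops. A \emph{boundary element} is an element of $\Gamma$ represented by a component of $\partial\Sigma$. It belongs to $\Gamma^+$ and generates a maximal cyclic subgroup.

\begin{lemma}\label{l.sub}
Let $b$ be a boundary element. Let $H$ be $\SL_3(\R)$ or $\PGL_2(\R)$, with Lie algebra $\mathfrak h$. Let $\sigma:\Gamma\to H$ be such that $\Ad\sigma(\Gamma^+)$ fixes no non-zero vector of $\mathfrak h$. Then $\sigma'\mapsto\sigma'(b)$ is a submersion at $\sigma$.
\end{lemma}

\begin{proof}
The differential is the map $u\mapsto u(b)$ on cocycles $u\in Z^1(\Gamma,\mathfrak h)$. By Poincar\'e duality, $H^2(\Sigma,\partial\Sigma;\mathfrak h)$ is the space of coinvariants of $\mathfrak h$ twisted by the orientation character. This is a quotient of the space of $\Gamma^+$-coinvariants, which vanishes by the hypothesis and the Killing form. So the restriction
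\[H^1(\Gamma,\mathfrak h)\to H^1(\langle b\rangle,\mathfrak h)=\mathfrak h/(\Ad\sigma(b)-1)\mathfrak h\]
is onto. The subspace $(\Ad\sigma(b)-1)\mathfrak h$ is the image of the coboundaries.
\end{proof}

The next lemma is a variant of \cite[Proposition 2.2]{CLP} which allows orientation reversing elements.

\begin{lemma}\label{l.rankone}
Let $j:\Gamma\to\PGL_2(\R)$ be faithful. Suppose that no representation near $j$ has an elliptic element of $\PSL_2(\R)$ in its image. Then $j$ is convex co-compact.
\end{lemma}

\begin{proof}
A non-elementary subgroup of $\PSL_2(\R)$ without elliptic elements is discrete \cite[\S 8.3]{Bea}. So $\HH^2/j(\Gamma)$ is a geometrically finite surface, and it is the interior of a compact surface $\Sigma$. If it had a cusp, some boundary element would be parabolic, and Lemma \ref{l.sub} would allow us to make it elliptic.
\end{proof}

A convex co-compact $j:\Gamma\to\SL_2^\pm(\R)$ determines such a surface $\Sigma$, and then $\Gamma^+=\ker(\det j)$. We will use the following standard fact. If $\gamma\neq1$ and $\delta$ does not commute with $\gamma$, then $j(\delta)$ sends neither fixed point of $j(\gamma)$ in $\RP^1$ to a fixed point of $j(\gamma)$. Equivalently, all four entries of $j(\delta)$ in an eigenbasis of $j(\gamma)$ are non-zero.

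\section{Non-real eigenvalues}\label{s.real}

Fix $g\in\Gamma$. We consider representations $\rho$ for which $\rho(g)$ has eigenvalues $re^{\pm i\theta}$ and $r^{-2}$, with $r>0$ and $0<\theta<\pi$. We let $v$ and $\varphi$ be right and left eigenvectors for $r^{-2}$. Thus $\varphi(v)\neq0$, and $\ker\varphi$ is the invariant plane of $\rho(g)$.

\subsection{Producing a relation}

\begin{lemma}\label{l.relation}
Suppose that $r\neq1$, that $\theta\in\pi\Q$, and that $\varphi(\rho(\gamma)v)=0$ for some $\gamma\in\Gamma$. Then $\rho$ is not faithful.
\end{lemma}

\begin{proof}
For some $q\geq 1$, the matrix $h:=\rho(g^q)$ is the sum of a scalar and a multiple of $v\otimes\varphi$. Both $h$ and $\rho(\gamma)h\rho(\gamma)^{-1}$ preserve the line spanned by $\rho(\gamma)v$, as well as the plane spanned by $v$ and $\rho(\gamma)v$. So they generate a solvable group.

If $\rho$ were faithful, $g^q$ and $\gamma g^q\gamma^{-1}$ would commute. In a free group this forces $\gamma$ to commute with $g$. Then $\rho(\gamma)$ preserves $\R v$, contradicting $\varphi(\rho(\gamma)v)=0$.
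\end{proof}

\subsection{Rigidity at an irrational angle}

\begin{lemma}\label{l.rigid}
Let $(\rho_t)_{|t|<1}$ be a smooth path of faithful irreducible representations, along which $r>1$ and $\theta$ is a constant not in $\pi\Q$. Choose $v_t$ and $\varphi_t$ smoothly. Suppose that none of the functions
\[t\mapsto\varphi_t(\rho_t(\gamma)v_t),\qquad\gamma\in\Gamma,\]
takes both positive and negative values. Then the path is tangent at $t=0$ to the conjugacy class of $\rho_0$.
\end{lemma}

\begin{proof}
By irreducibility, there is $\eta\in\Gamma$ such that $\varphi_t\circ\rho_t(\eta)$ is non-zero on $\ker\varphi_t$ for $t=0$, and hence for small $t$. There is a unique real linear identification of $\ker\varphi_t$ with $\C$ under which this form is the real part and $\rho_t(g)$ is multiplication by $r_te^{i\theta}$. For $\delta\in\Gamma$, let $z_\delta(t)\in\C$ be the projection of $\rho_t(\delta)v_t$ to $\ker\varphi_t$ along $v_t$. As $n\to+\infty$,
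\[\varphi_t(\rho_t(\eta g^n\delta)v_t)=r_t^n\,\mathrm{Re}\big(e^{in\theta}z_\delta(t)\big)+O(r_t^{-2n}).\]
Suppose that $z_\delta(0)$ and $z_\delta(t)$ are non-zero and have different arguments. Since $\theta\notin\pi\Q$, there is a large $n$ for which the expression above has opposite signs at $0$ and at $t$, against the hypothesis. So whenever $z_\delta(0)\ne0$, the argument of $z_\delta(t)$ is constant near $t=0$.

Put $x_\delta(t):=[\rho_t(\delta)v_t]\in\RP^2$. We have found a projective coordinate on the pencil of lines through $x_1(t)$ in which the line to $x_\delta(t)$ does not move. By equivariance, the same holds at every point of the orbit. Hence:
\begin{quote}
if $x_{\delta_1}(0),\dots,x_{\delta_4}(0)$ differ from $x_\alpha(0)$, then the four lines joining $x_\alpha(t)$ to the points $x_{\delta_i}(t)$ form, for small $t$, a projectively constant configuration.
\end{quote}

By Lemma \ref{l.irr}(2), there are $\alpha_1,\dots,\alpha_4$ such that the points $x_{\alpha_i}(0)$ are in general position. Conjugating the path smoothly, we may assume that $x_{\alpha_i}(t)$ is constant for small $t$. Given $\delta$, choose two of these four points which are not collinear with $x_\delta(0)$. At each of the two, the lines to the other three points are constant, and therefore so is the line to $x_\delta(t)$. Thus $x_\delta(t)$ is constant near $t=0$.

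Apply this to $\delta=s\alpha_i$, for $s$ in a basis of $\Gamma$. For small $t$, the matrix $\rho_t(s)$ sends a constant projective frame to a constant one. So the conjugated path is constant near $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.real}}

Suppose that $\rho\in\cR$ and that $\rho(g)$ has non-real eigenvalues. Let $\cV\subset\cR$ be a neighborhood of $\rho$ on which the latter property persists.

By a theorem of Borel \cite{Bor}, the word map $\sigma\mapsto\sigma(g)$ is dominant. It is therefore a submersion on an open dense set. So we can find an irreducible $\rho_0\in\cV$ at which $(r,\theta)$ is a submersion, with $r\neq1$ and $\theta\notin\pi\Q$. Replacing $g$ by $g^{-1}$ if needed, we assume $r>1$.

The level set of $\theta$ through $\rho_0$ has dimension $8k-1$, while the conjugacy class of $\rho_0$ has dimension $8$. Take a short path through $\rho_0$ in this level set which is not tangent to the conjugacy class. By Lemma \ref{l.rigid}, some function $\varphi(\rho_t(\gamma)v)$ takes both signs on it.

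In a chart having $\theta$ as a coordinate, translate the path slightly, to a level where $\theta\in\pi\Q$. The function still takes both signs, so it vanishes somewhere. Lemma \ref{l.relation} then gives a non-faithful representation in $\cV$, a contradiction. \qed

\begin{cor}\label{c.distinct}
Let $\rho\in\cR$ be irreducible, and let $b$ be a boundary element for some identification $\Gamma=\pi_1(\Sigma)$. Then $\rho'\mapsto\rho'(b)$ is a submersion at $\rho$, and $\rho(b)$ has three distinct real eigenvalues.
\end{cor}

\begin{proof}
The first claim follows from Lemmas \ref{l.irr} and \ref{l.sub}. A matrix of $\SL_3(\R)$ with a repeated eigenvalue is a limit of matrices with non-real eigenvalues. So the second claim follows from Theorem \ref{t.real}.
\end{proof}

\section{Representations of Barbot type}\label{s.signs}

In this section we exploit the equality $\cP(\rho)=\cP(j)$ by testing it on long words. The following observation is used repeatedly.

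\begin{rem}\label{r.sign}
Suppose that $c_nM_n$ converges to a rank one matrix of trace $\tau\neq0$, where the $M_n$ are real matrices and the $c_n$ are real numbers. Then, for large $n$, the matrix $M_n$ has a unique eigenvalue of maximal modulus, and this eigenvalue has the sign of $c_n\tau$.
\end{rem}

\subsection{The middle eigenvalue}

\begin{lemma}\label{l.middle}
Let $\rho$ be faithful and irreducible, with $\cP(\rho)=\cP(j)$ for a convex co-compact $j$. If $\gamma\in\Gamma^+$ and $\rho(\gamma)$ is loxodromic, then its eigenvalue of middle modulus is positive.
\end{lemma}

\begin{proof}
Let $\mu_1$ and $\mu_3$ be the eigenvalues of $\rho(\gamma)$ of largest and smallest modulus, with spectral projectors $\pi_1$ and $\pi_3$. By Lemma \ref{l.irr}(2), there is $\delta\in\Gamma$ such that the rank one matrix $A:=\pi_1\rho(\delta)\pi_3\rho(\delta)$ has non-zero trace. In particular, $\delta$ does not commute with $\gamma$. Put
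\[W_n:=\gamma^n\delta\gamma^{-n}\delta\,\gamma^{n+1}\delta\gamma^{-n-1}\delta\in\Gamma^+.\]
Then $(\mu_3/\mu_1)^{2n+1}\rho(W_n)\to A^2$. By Remark \ref{r.sign}, the top eigenvalue of $\rho(W_n)$ has the sign of $\mu_1\mu_3$ for large $n$.

The same computation applies to $j$. The two eigenvalues of $j(\gamma)$ have the same sign, so the top eigenvalue of $j(W_n)$ is positive. As $\det j(W_n)=1$, we get $W_n\in\cP(j)=\cP(\rho)$. Hence $\mu_1\mu_3>0$.
\end{proof}

\begin{cor}\label{c.lox}
Let $\rho\in\cR$ be irreducible, with $\cP(\rho)=\cP(j)$ for a convex co-compact $j$. Then $\rho(b)$ is loxodromic for every boundary element $b$ of the surface determined by $j$.
\end{cor}

\begin{proof}
By Corollary \ref{c.distinct}, the eigenvalues of $\rho(b)$ are real and distinct. If two of them have the same modulus, they are $\mu$, $-\mu$ and $-\mu^{-2}$ for some $\mu>0$. By the submersion property we may perturb $\mu$ in either direction relative to $-\mu$. So there is a nearby $\rho'$ for which $\rho'(b)$ is loxodromic and the positive eigenvalue is not the middle one. Since $\cP(\rho')=\cP(\rho)$, this contradicts Lemma \ref{l.middle}.
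\end{proof}

\subsection{Reducible representations}

A representation preserving a plane is conjugate to one of the form
\begin{equation}\label{eq:red}
\rho(\gamma)=\begin{pmatrix}e^{-f(\gamma)/2}j(\gamma)&\kappa(\gamma)\\0&\det j(\gamma)\,e^{f(\gamma)}\end{pmatrix},
\end{equation}
where $j:\Gamma\to\SL_2^\pm(\R)$ and $f:\Gamma\to\R$ are morphisms. Since $\Gamma$ is free, every deformation of $j$ or of $f$ comes from a deformation of $\rho$. Let $\lambda$ denote the spectral radius. For convex co-compact $j$, Lahn \cite[Theorem 2]{Lah} proved that $\rho$ is Anosov if and only if
\begin{equation}\label{eq:lahn}
\inf_{\gamma:\,f(\gamma)\neq0}\frac{\log\lambda(j(\gamma))}{|f(\gamma)|}>\frac32
\end{equation}
(see also \cite[Theorem 4.1]{CLP}). The following extends \cite[Theorem 1.4]{CLP}.

\begin{proposition}\label{p.red}
A reducible representation $\rho\in\cR$ is of Barbot type and Anosov.
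\end{proposition}

\begin{proof}
Passing to the dual representation if needed, we may write $\rho$ as in \eqref{eq:red}. The kernel of the projectivization of $j$ is a normal subgroup of $\Gamma$ with solvable image under $\rho$, so it is trivial. By Theorem \ref{t.real} and Lemma \ref{l.rankone}, $j$ is convex co-compact. Clearly $\cP(\rho)=\cP(j)$.

Suppose that \eqref{eq:lahn} fails. Replace $f$ by $f':=(1+\eps)f$, with $\eps>0$ so small that the resulting representation $\rho'$ lies in the same component of $\cR$. There is $\gamma\in\Gamma$ with
\begin{equation}\label{eq:top}
e^{f'(\gamma)}>e^{-f'(\gamma)/2}\lambda(j(\gamma)).
\end{equation}
Let $w$ and $\omega$ be right and left eigenvectors for the top eigenvalue of $j(\gamma)$, with $\omega(w)=1$. There is $\delta\in\Gamma^+$ with $\omega(j(\delta)w)<0$. Otherwise $j(\Gamma^+)$ would preserve a non-zero convex cone contained in a half-plane, and would be elementary.

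For large $n$, the element $\gamma^{2n}\delta\in\Gamma^+$ has two negative eigenvalues under $j$, of distinct moduli. By \eqref{eq:top}, the remaining eigenvalue of $\rho'(\gamma^{2n}\delta)$ is the largest in modulus. So this matrix is loxodromic with negative middle eigenvalue. The same is then true for an irreducible representation close to $\rho'$, which contradicts Lemma \ref{l.middle}.
\end{proof}

\subsection{Signs of matrix coefficients}\label{ss.coeff}

Let $\rho\in\cR$ be irreducible, with $\cP(\rho)=\cP(j)$ for a convex co-compact $j$, and let $b$ be a boundary element. By Corollary \ref{c.lox}, the matrix $\rho'(b^2)$ has distinct positive eigenvalues for all $\rho'$ near $\rho$. Let $v$ be a right eigenvector for the largest one and $\varphi$ a left eigenvector for the smallest one, both depending analytically on $\rho'$. Note that $\varphi(v)=0$. Let $w\in\R^2$ be an eigenvector for the largest eigenvalue of $j(b^2)$. Put
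\[m(\gamma):=\varphi(\rho'(\gamma)v),\qquad m_0(\gamma):=\det(w,j(\gamma)w).\]
Both functions vanish on $\langle b\rangle$, and $m_0$ vanishes nowhere else.

Replacing $j$ by $(\det j)\,j$ changes neither the action on $\RP^1$, nor $\det j$, nor $\cP(j)$. It multiplies $m_0$ by $\det j$.

\begin{proposition}\label{p.pos}
After replacing $\varphi$ by $-\varphi$ and $j$ by $(\det j)\,j$ if needed, there is a neighborhood of $\rho$ on which
\[m(\gamma)\,m_0(\gamma)\ge0\quad\text{for all }\gamma\in\Gamma.\]
\end{proposition}

\begin{proof}
Let $\pi_1,\pi_2,\pi_3$ be the spectral projectors of $\rho'(b^2)$, in decreasing order of eigenvalues. Call $\rho'$ \emph{generic} if, for every $\gamma\notin\langle b\rangle$, all off-diagonal entries of $\rho'(\gamma)$ in an eigenbasis of $\rho'(b^2)$ are non-zero.

We first check that generic representations are dense near $\rho$. For a given $\gamma$, the product of these entries is
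\[\prod_{i<l}\tr\big(\pi_i\rho'(\gamma)\pi_l\rho'(\gamma)\big).\]
This is symmetric in the eigenvalues, so it is a rational function on $\SL_3(\R)^k$. It is non-zero at $(\det j)\,\mathrm{Sym}^2j$, where the off-diagonal entries are monomials in the four non-zero entries of $j(\gamma)$. Baire's theorem gives the density.

Let $\rho'$ be generic and lie in the component of $\cR$ containing $\rho$. For $\gamma\notin\langle b\rangle$ put
\[\sigma(\gamma):=(\sgn m(\gamma),\sgn m(\gamma^{-1})),\qquad\sigma_0(\gamma):=(\sgn m_0(\gamma),\sgn m_0(\gamma^{-1})).\]
We claim that
\begin{equation}\label{eq:partition}
\sigma(\gamma_1)=\sigma(\gamma_2)\iff\sigma_0(\gamma_1)=\sigma_0(\gamma_2).
\end{equation}
Fix $\delta\notin\langle b\rangle$ and consider
\[W_n:=b^{-2n}\gamma_1b^{2n}\delta\,b^{-2n}\gamma_2b^{2n}\delta.\]
A positive multiple of $\rho'(W_n)$ converges to
\[\pi_3\rho'(\gamma_1)\pi_1\rho'(\delta)\,\pi_3\rho'(\gamma_2)\pi_1\rho'(\delta).\]
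The trace of this matrix is $m(\gamma_1)m(\gamma_2)$ times a non-zero square. So, for large $n$, the top eigenvalue of $\rho'(W_n)$ has the sign of $m(\gamma_1)m(\gamma_2)$. The same computation for $W_n^{-1}$ shows that the bottom eigenvalue has the sign of $m(\gamma_1^{-1})m(\gamma_2^{-1})$. Thus $W_n\in\cP(\rho')$ exactly when $\sigma(\gamma_1)=\sigma(\gamma_2)$. In the same way, $W_n\in\cP(j)$ exactly when $\sigma_0(\gamma_1)=\sigma_0(\gamma_2)$. Since $\cP(\rho')=\cP(j)$, the claim follows.

Next, observe that $m_0(\gamma^{-1})=-\det j(\gamma)\,m_0(\gamma)$. Applying \eqref{eq:partition} to the pair $\gamma,\gamma^{-1}$, we find that $m(\gamma^{-1})$ has the sign of $-\det j(\gamma)\,m(\gamma)$. So, on each coset of $\Gamma^+$, the first coordinates of $\sigma$ and $\sigma_0$ determine the second ones. By \eqref{eq:partition} again, $m\,m_0$ has constant sign on each coset of $\Gamma^+$, away from $\langle b\rangle$.

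By Lemma \ref{l.irr}(1), each coset contains an element at which $m\ne0$ for $\rho'=\rho$. Hence these one or two signs are the same for all generic $\rho'$ close to $\rho$. The replacements in the statement make them positive. The conclusion extends to non-generic $\rho'$ by continuity.
\end{proof}

\section{A lengthening deformation}\label{s.length}

We fix an irreducible $\rho\in\cR$ and a convex co-compact $j$ with $\cP(\rho)=\cP(j)$. The goal of this section is the following.

\begin{proposition}\label{p.length}
There are a neighborhood $\cV$ of $\rho$, a number $t_0>0$, and a smooth map
\[\Phi:\R\times\cV\to\Hom(\Gamma,\SL_3(\R))\]
such that $\Phi(0,\rho')=\rho'$, and $\Phi(t,\rho')$ is Anosov for all $\rho'\in\cV$ and $0<t<t_0$.
\end{proposition}

\subsection{Arcs and cones}

We let $\Gamma$ act on $\RP^1$ through $j$, and omit $j$ from the notation for this action. We orient $\RP^1$ so that $\det(x,y)>0$ when $y$ is slightly after $x$.

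Cut $\HH^2/j(\Gamma)$ into a disc along $k$ disjoint geodesics whose ends go out the funnels. This gives a basis of $\Gamma$, whose elements and their inverses form a set $S$. It also gives pairwise disjoint closed arcs $J_s\subset\RP^1$, for $s\in S$, such that
\[s\big(\RP^1\setminus\mathrm{int}\,J_{s^{-1}}\big)=J_s.\]
We use $S$ to define word length and the Cayley tree. Let $D:=\RP^1\setminus\bigcup_sJ_s$, a union of $2k$ open arcs. For a non-empty reduced word $g=s_1\cdots s_n$, put $J_g:=s_1\cdots s_{n-1}J_{s_n}$. The translates of $D$ are pairwise disjoint, and
\begin{equation}\label{eq:prefix}
\gamma D\subset J_g\ \text{ if $g$ is a prefix of $\gamma$},\qquad\gamma D\cap J_g=\emptyset\ \text{ otherwise}.
\end{equation}

Let $O\subset D$ contain one point of each component of $D$. Fix $o\in O$ and $z\in D\setminus O$. The point $o$ lies in a gap $I$ of the limit set of $j$. The stabilizer of $I$ is generated by a boundary element $b$, whose fixed points are the ends of $I$. Let $v$, $\varphi$ and $w$ be as in \S\ref{ss.coeff} for this $b$, with the signs given by Proposition \ref{p.pos}.

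Move $w$ continuously to a vector $\hat o$ representing $o$, through vectors representing points of $\overline I$. For $\gamma\in\Gamma$ and $\rho'$ near $\rho$, put
\[o_\gamma:=j(\gamma)\hat o,\qquad v_\gamma:=\rho'(\gamma)v,\qquad\varphi_\gamma:=\det j(\gamma)\,\varphi\circ\rho'(\gamma)^{-1}.\]
Distinct gaps have disjoint closures. So $\det(\hat o,j(\gamma)\hat o)$ has the sign of $m_0(\gamma)$ when $\gamma\notin\langle b\rangle$. Proposition \ref{p.pos} therefore gives
\begin{equation}\label{eq:pos}
\varphi_\gamma(v_\delta)\det(o_\gamma,o_\delta)\ge0\quad\text{for all }\gamma,\delta\in\Gamma.
\end{equation}

By Lemma \ref{l.irr}(2) and compactness of the unit spheres, there are a finite set $F\subset\Gamma$ and a constant $c_0>0$ such that
\begin{equation}\label{eq:rich}
\sum_{\gamma\in F}|\psi(v_\gamma)\varphi_\gamma(x)|\ge c_0\|\psi\|\|x\|\quad\text{for all }\psi\in(\R^3)^*,\ x\in\R^3,
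\end{equation}
first for $\rho'=\rho$ and then for all nearby $\rho'$. We let $\cV$ be a relatively compact neighborhood of $\rho$ on whose closure all of the above holds. We also fix $R\ge1$ such that $|\gamma|\le R$ for all $\gamma\in F$.

A \emph{sector} over a closed arc $J$ is one of the two components $\hat J$ of the preimage of $J$ in $\R^2\setminus\{0\}$. If $\gamma o\notin J$, then $\det(o_\gamma,\cdot)$ has a constant sign $\eps(\gamma,\hat J)$ on $\hat J$. Define the closed convex cone
\[K(\hat J):=\{x\in\R^3:\ \eps(\gamma,\hat J)\,\varphi_\gamma(x)\ge0\ \text{ whenever }\gamma o\notin J\}.\]
It depends on $\rho'$. For a cone $K$, we write $K^*$ for the cone of linear forms which are non-negative on $K$.

\begin{lemma}\label{l.cones}
The following hold for every $\rho'\in\cV$.
\begin{enumerate}
\item $\rho'(\gamma)K(\hat J)=K(j(\gamma)\hat J)$.
\item If $\hat J'\subset\hat J$, then $K(\hat J')\subset K(\hat J)$.
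\item If $e\in\{\pm1\}$ and $e\,o_\gamma\in\hat J$, then $e\,v_\gamma\in K(\hat J)$.
\item If $J=\RP^1\setminus\mathrm{int}\,J_s$ with $s\in S$, then $K(\hat J)$ has non-empty interior and contains no line.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from the definitions, and (3) from \eqref{eq:pos}. By \eqref{eq:rich}, for every $\eta\in\Gamma$ both families $\{v_\gamma\}_{\gamma\in\eta F}$ and $\{\varphi_\gamma\}_{\gamma\in\eta F}$ are spanning. If $\eta$ is long and does not start with $s$, the first family lies in $K(\hat J)$ up to signs. If $\eta$ is long and starts with $s$, the second lies in $K(\hat J)^*$ up to signs. This proves (4).
\end{proof}

\subsection{The cocycle}

Let $Q:=\{\delta o':|\delta|\le R,\ o'\in O\}$, a finite subset of $\RP^1$. For $z_1,z_2$ in the orbit $\Gamma z$, let $\chi$ be the indicator function of the arc going positively from $z_1$ to $z_2$, with $\chi=0$ if $z_1=z_2$. Put
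\[n_\gamma(z_1,z_2):=\sum_{q\in Q}\big(\chi(\gamma o)-\chi(\gamma q)\big),\qquad u(z_1,z_2):=\sum_{\gamma\in\Gamma}n_\gamma(z_1,z_2)\,v_\gamma\otimes\varphi_\gamma.\]
Geometrically, we join $\gamma o$ to each point of $\gamma Q$ by a geodesic of $\HH^2$. Each time one of these geodesics is crossed, we insert the nilpotent matrix $\pm v_\gamma\otimes\varphi_\gamma$. The geodesics are allowed to cross each other.

\begin{lemma}\label{l.cocycle}
If $n_\gamma(z,gz)\ne0$, then $\gamma$ is within distance $R$ of the segment $[1,g]$ in the Cayley tree. The map $g\mapsto u(g):=u(z,gz)$ is a cocycle with values in $\mathfrak{sl}_3(\R)$:
\[u(gh)=u(g)+\Ad\rho'(g)\,u(h).\]
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is at distance greater than $R$ from $[1,g]$. Then all elements of the ball of radius $R$ about $\gamma$ have a common prefix $\eta\notin[1,g]$. By \eqref{eq:prefix}, the arc $J_\eta$ contains $\gamma o$ and $\gamma Q$, but neither $z$ nor $gz$. So $n_\gamma(z,gz)=0$.

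The indicator functions for $(z_1,z_2)$ and $(z_2,z_3)$ add up to the one for $(z_1,z_3)$, plus a constant, away from the points $z_i$. Hence $n_\gamma(z_1,z_3)=n_\gamma(z_1,z_2)+n_\gamma(z_2,z_3)$. In particular, all the sums defining $u$ are finite. Moreover,
\begin{align*}
n_{g\gamma}(gz_1,gz_2)&=\det j(g)\,n_\gamma(z_1,z_2),\\
v_{g\gamma}\otimes\varphi_{g\gamma}&=\det j(g)\,\Ad\rho'(g)(v_\gamma\otimes\varphi_\gamma).
\end{align*}
Thus $u(gz_1,gz_2)=\Ad\rho'(g)\,u(z_1,z_2)$, and the cocycle relation follows. The values of $u$ are traceless because $\varphi(v)=0$.
\end{proof}

We define $\rho_t=\Phi(t,\rho')$ on the chosen basis of $\Gamma$ by
\[\rho_t(s):=\exp(t\,u(s))\,\rho'(s).\]
This depends smoothly on $(t,\rho')$. By the cocycle relation, for each $\eta\in\Gamma$ we have
\begin{equation}\label{eq:taylor}
\rho_t(\eta)=\big(1+t\,u(\eta)+O(t^2)\big)\rho'(\eta),
\end{equation}
uniformly for $\rho'\in\cV$.

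\subsection{Strict invariance of the cones}

Fix a reduced word $g=s_1\cdots s_n$. Write $g_i:=s_1\cdots s_i$ and $n_\gamma:=n_\gamma(z,gz)$. Choose nested sectors $\hat J_1\supset\dots\supset\hat J_n$ over the arcs $J_{g_i}$, and put
\[K_i:=\rho'(g_i)^{-1}K(\hat J_i).\]
Since $g_i^{-1}J_{g_i}=\RP^1\setminus\mathrm{int}\,J_{s_i^{-1}}$, each $K_i$ is one of the $4k$ cones in Lemma \ref{l.cones}(4). In this subsection, all constants are independent of $g$, of $i$, and of $\rho'\in\cV$.

The cocycle $u$ does not preserve these cones step by step. We correct this by a bounded change of coordinates at each step. Let
\[U_i:=\sum_{\gamma:\ g_i\text{ is not a prefix of }\gamma}n_\gamma\,v_\gamma\otimes\varphi_\gamma,\qquad H_i:=\Ad\rho'(g_i)^{-1}\big(U_i-u(g_i)\big).\]

\begin{lemma}\label{l.gauge}
The matrices $H_i$ are uniformly bounded.
\end{lemma}

\begin{proof}
The coefficient of $v_\gamma\otimes\varphi_\gamma$ in $U_i-u(g_i)$ has absolute value at most $2|Q|$. We show that it vanishes when $\gamma$ is at distance greater than $R$ from $g_i$.

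If $g_i$ is a prefix of $\gamma$, then $\gamma$ does not appear in $U_i$, and $n_\gamma(z,g_iz)=0$ by Lemma \ref{l.cocycle}. Otherwise, no element within distance $R$ of $\gamma$ has $g_i$ as a prefix, so $\gamma o$ and $\gamma Q$ lie outside $J_{g_i}$. This arc contains $g_iz$ and $gz$, but not $z$. Hence $n_\gamma(z,gz)=n_\gamma(z,g_iz)$.

So $H_i$ is a combination, with bounded coefficients, of the matrices $v_\gamma\otimes\varphi_\gamma$ with $|\gamma|\le R$.
\end{proof}

Let $\ell:=2R+2$. For $1\le i\le n-\ell$ and small $t$, put
\[T_i:=(1+tH_i)^{-1}\rho_t(g_i^{-1}g_{i+\ell})(1+tH_{i+\ell}).\]

\begin{lemma}\label{l.strict}
There are $c,t_0>0$ such that, for $0<t<t_0$,
\[\psi(T_ix)\ge c\,t\,\|\psi\|\|x\|\quad\text{for all }\psi\in K_i^*,\ x\in K_{i+\ell}.\]
\end{lemma}

\begin{proof}
Let $\eta:=g_i^{-1}g_{i+\ell}$. By \eqref{eq:taylor} and Lemma \ref{l.gauge}, we have $T_i=(1+tB+O(t^2))\rho'(\eta)$, where
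\[B=u(\eta)-H_i+\Ad\rho'(\eta)H_{i+\ell}=\Ad\rho'(g_i)^{-1}(U_{i+\ell}-U_i).\]
Put $\psi':=\psi\circ\rho'(g_i)^{-1}\in K(\hat J_i)^*$ and $x':=\rho'(g_{i+\ell})x\in K(\hat J_{i+\ell})$. Then
\begin{equation}\label{eq:expand}
\psi(T_ix)=\psi'(x')+t\sum_{\gamma\in E}n_\gamma\,\psi'(v_\gamma)\,\varphi_\gamma(x')+O(t^2)\|\psi\|\|x\|,
\end{equation}
where $E$ is the set of elements which have $g_i$ as a prefix but not $g_{i+\ell}$. The first term is non-negative by Lemma \ref{l.cones}(2).

We claim that every term of the sum is non-negative. For $\gamma\in E$, the point $\gamma o$ lies in $J_{g_i}\setminus J_{g_{i+\ell}}$. Let $e$ be the sign such that $e\,o_\gamma\in\hat J_i$. Then $e\,\psi'(v_\gamma)\ge0$ by Lemma \ref{l.cones}(3). Recall that $z\notin J_{g_i}$ and $gz\in J_{g_{i+\ell}}$. There are two cases.
\begin{itemize}
\item The point $\gamma o$ comes before $J_{g_{i+\ell}}$ in the oriented arc $J_{g_i}$. Then it lies on the arc from $z$ to $gz$, so $n_\gamma\ge0$. Also $\det(e\,o_\gamma,\cdot)>0$ on $\hat J_{i+\ell}$, so $e\,\varphi_\gamma(x')\ge0$.
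\item The point $\gamma o$ comes after $J_{g_{i+\ell}}$. Then $n_\gamma\le0$ and $e\,\varphi_\gamma(x')\le0$.
\end{itemize}
This proves the claim.

Now let $p:=i+R+1$, so that $g_pF\subset E$. The points $g_p^{-1}z$ and $g_p^{-1}gz$ lie in the distinct arcs $J_{s_p^{-1}}$ and $J_{s_{p+1}}$. So each of the two arcs joining $z$ to $gz$ contains a point of $g_pO$. For $\gamma\in g_pF$ we have $g_pO\subset\gamma Q$. The terms in the definition of $n_\gamma$ all have the same sign, and we have just seen that one of them is non-zero. Hence $|n_\gamma|\ge1$.

By \eqref{eq:rich}, the sum in \eqref{eq:expand} is therefore at least
\[\sum_{\gamma\in g_pF}|\psi'(v_\gamma)\varphi_\gamma(x')|\ge c_0\,\|\psi'\circ\rho'(g_p)\|\,\|\rho'(g_p)^{-1}x'\|.\]
The words $g_i^{-1}g_p$ and $g_p^{-1}g_{i+\ell}$ have length $R+1$. So the right-hand side is at least a positive constant times $\|\psi\|\|x\|$. For small $t>0$, this dominates the error term in \eqref{eq:expand}.
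\end{proof}

\subsection{Proof of Proposition \ref{p.length}}

Fix $\rho'\in\cV$ and $0<t<t_0$. Constants may now depend on $\rho'$ and $t$, but not on $g$.

The matrices $T_i$ are bounded. So Lemma \ref{l.strict} shows that $T_i$ sends the directions of $K_{i+\ell}$ into a fixed compact set of directions in the interior of $K_i$. This set has bounded diameter for the Hilbert metric of $K_i$. By Birkhoff's theorem \cite{Bir}, the maps $T_i$ contract the Hilbert metrics by a uniform factor $\tau<1$.

Let $r$ be the largest integer with $1+r\ell\le n$, and let
\[M:=T_1T_{1+\ell}\cdots T_{1+(r-1)\ell}.\]
The cone $MK_{1+r\ell}$ has diameter $O(\tau^r)$ in the Hilbert metric of $K_1$, and hence also angular diameter $O(\tau^r)$. Each of our finitely many cones contains a basis, which we fix. If $e_1,e_2,e_3$ is the basis for $K_{1+r\ell}$, then
\[s_1(M)s_2(M)\le C\max_{a,a'}\|Me_a\wedge Me_{a'}\|\le C'\tau^rs_1(M)^2.\]

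The product defining $M$ telescopes:
\[M=(1+tH_1)^{-1}\rho_t(g_1^{-1}g_{1+r\ell})(1+tH_{1+r\ell}).\]
So $M$ differs from $\rho_t(g)$ by bounded factors on each side. Thus $s_2(\rho_t(g))/s_1(\rho_t(g))=O(\tau^{|g|/\ell})$, which is \eqref{eq:anosov}. \qed

\section{Proofs of the main results}\label{s.proofs}

\subsection{Proof of Theorem \ref{t.barbot}}

Let $\rho\in\cR$ be of Barbot type. If it is reducible, we apply Proposition \ref{p.red}. Otherwise, let $\Phi$ be given by Proposition \ref{p.length}. Since $\Phi(0,\cdot)$ is the identity, the implicit function theorem gives, for every small $t>0$, a representation $\rho'\in\cV$ with $\Phi(t,\rho')=\rho$. Hence $\rho$ is Anosov. \qed

\subsection{Proof of Theorem \ref{t.main}}

Suppose first that $\cU$ contains a reducible representation. By Proposition \ref{p.red}, that representation is of Barbot type. Since $\cP$ is constant on $\cU$, so is every element of $\cU$, and Theorem \ref{t.barbot} applies.

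Suppose now that all elements of $\cU$ are irreducible, and let $\rho_0\in\cU$ not be Zariski dense. By Lemma \ref{l.irr}, the Lie algebra of its Zariski closure is a proper irreducible subalgebra of $\mathfrak{sl}_3(\R)$. It is therefore conjugate to $\mathfrak{so}(3)$ or $\mathfrak{so}(2,1)$, and $\rho_0$ is conjugate into $\SO(3)$ or $\SO(2,1)$.

A rotation with real eigenvalues has order at most two. So Theorem \ref{t.real} excludes $\SO(3)$. It also shows that faithful representations into $\SO(2,1)\cong\PGL_2(\R)$ near $\rho_0$ have no elliptic elements. By Lemma \ref{l.rankone}, $\rho_0$ is convex co-compact in $\SO(2,1)$. Let $\Sigma$ be the corresponding compact surface. Then $\Gamma^+\subset\cP(\rho_0)$, and hence $\Gamma^+\subset\cP(\rho)$ for all $\rho\in\cU$. By Corollary \ref{c.distinct}, all boundary elements have three distinct positive eigenvalues throughout $\cU$.

We now use the following result of Labourie-McShane \cite[\S 9]{LM}. Consider a representation into $\SL_3(\R)$ of the fundamental group of a compact oriented surface with boundary. Suppose that it can be joined to a convex co-compact representation into $\SO_0(2,1)$ by a path along which the boundary elements have distinct positive eigenvalues. Then it extends to a Hitchin representation of the fundamental group of the doubled surface.

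Hitchin representations of closed surface groups are Anosov \cite{Lab}. So are their restrictions to the fundamental group of a subsurface, which is quasi-convex. We apply this to $\Sigma$ if it is orientable, and to its orientation cover otherwise. As $\cU$ is path connected, we conclude that $\rho|_{\Gamma^+}$ is Anosov for every $\rho\in\cU$. Since $\Gamma^+$ has finite index in $\Gamma$, the representation $\rho$ is Anosov. \qed

\subsection{Proof of Corollary \ref{c.boundary}}

A Barbot or Hitchin component $\mathcal A$ is connected and contained in $\cR$. So it lies in a component $\cU$ of $\cR$, and Theorem \ref{t.main} gives $\mathcal A=\cU$. A boundary point of a component of the open set $\cR$ does not belong to $\cR$. \qed

\begin{thebibliography}{DGK16}

\bibitem[ABY10]{ABY}
A. Avila, J. Bochi, and J.-C. Yoccoz.
\newblock Uniformly hyperbolic finite-valued $\mathrm{SL}(2,\mathbb R)$-cocycles.
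\newblock {\em Comment. Math. Helv.}, 85(4):813--884, 2010.

\bibitem[Bar10]{Bar}
T. Barbot.
\newblock Three-dimensional Anosov flag manifolds.
\newblock {\em Geom. Topol.}, 14(1):153--191, 2010.

\bibitem[Bea83]{Bea}
A. F. Beardon.
\newblock {\em The geometry of discrete groups}.
\newblock Graduate Texts in Mathematics 91. Springer, 1983.

\bibitem[Ben00]{Ben}
Y. Benoist.
\newblock Automorphismes des c\^ones convexes.
\newblock {\em Invent. Math.}, 141(1):149--193, 2000.

\bibitem[BG09]{BG}
J. Bochi and N. Gourmelon.
\newblock Some characterizations of domination.
\newblock {\em Math. Z.}, 263(1):221--231, 2009.

\bibitem[Bir57]{Bir}
G. Birkhoff.
\newblock Extensions of Jentzsch's theorem.
\newblock {\em Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem[Bor83]{Bor}
A. Borel.
\newblock On free subgroups of semi-simple groups.
\newblock {\em Enseign. Math. (2)}, 29:151--164, 1983.

\bibitem[BPS19]{BPS}
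J. Bochi, R. Potrie, and A. Sambarino.
\newblock Anosov representations and dominated splittings.
\newblock {\em J. Eur. Math. Soc.}, 21(11):3343--3414, 2019.

\bibitem[CLP24]{CLP}
L. Carvajales, P. Lessa, and R. Potrie.
\newblock Quasi-isometric free group representations into $\mathrm{SL}_3(\mathbb R)$.
\newblock arXiv:2411.03509, 2024.

\bibitem[DGK16]{DGK}
J. Danciger, F. Gu\'eritaud, and F. Kassel.
\newblock Margulis spacetimes via the arc complex.
\newblock {\em Invent. Math.}, 204(1):133--193, 2016.

\bibitem[DH24]{DH}
S. Dey and S. Hurtado.
\newblock Remarks on discrete subgroups with full limit sets in higher rank Lie groups.
\newblock Preprint, 2024.

\bibitem[GW12]{GW}
O. Guichard and A. Wienhard.
\newblock Anosov representations: domains of discontinuity and applications.
\newblock {\em Invent. Math.}, 190(2):357--438, 2012.

\bibitem[Kas18]{Kas}
F. Kassel.
\newblock Geometric structures and representations of discrete groups.
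\newblock In {\em Proceedings of the ICM 2018}, Vol. II, pages 1115--1151.

\bibitem[KLP17]{KLP}
M. Kapovich, B. Leeb, and J. Porti.
\newblock Anosov subgroups: dynamical and geometric characterizations.
\newblock {\em Eur. J. Math.}, 3(4):808--898, 2017.

\bibitem[Lab06]{Lab}
F. Labourie.
\newblock Anosov flows, surface groups and curves in projective space.
\newblock {\em Invent. Math.}, 165(1):51--114, 2006.

\bibitem[Lah23]{Lah}
M. Lahn.
\newblock Reducible suspensions of Anosov representations.
\newblock Preprint, 2023.

\bibitem[LLS21]{LLS}
G.-S. Lee, J. Lee, and F. Stecker.
\newblock Anosov triangle reflection groups in $\mathrm{SL}(3,\mathbb R)$.
\newblock Preprint, 2021.

\bibitem[LM09]{LM}
F. Labourie and G. McShane.
\newblock Cross ratios and identities for higher Teichm\"uller-Thurston theory.
\newblock {\em Duke Math. J.}, 149(2):279--345, 2009.

\bibitem[Pot18]{Pot}
R. Potrie.
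\newblock Robust dynamics, invariant structures and topological classification.
\newblock In {\em Proceedings of the ICM 2018}, Vol. III, pages 2063--2085.

\bibitem[Sch26]{Sch}
R. E. Schwartz.
\newblock On Pappus and Anosov representations of the modular group.
\newblock arXiv:2605.15317, 2026.

\bibitem[Sul85]{Sul}
D. Sullivan.
\newblock Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups.
\newblock {\em Acta Math.}, 155:243--260, 1985.

\bibitem[Thu86]{Thu}
W. P. Thurston.
\newblock Minimal stretch maps between hyperbolic surfaces.
\newblock Preprint, 1986. arXiv:math/9801039.

\bibitem[Tso24]{Tso24}
K. Tsouvalas.
\newblock Robust quasi-isometric embeddings inapproximable by Anosov representations.
\newblock arXiv:2402.09339, 2024.

\bibitem[Tso26]{Tso26}
K. Tsouvalas.
\newblock Robust quasi-isometric embeddings of virtually free groups.
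\newblock arXiv:2603.25098, 2026.

\end{thebibliography}
\end{document}
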